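\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{assu}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\Hn}[2]{\mathrm{H}_n(#1\,\vert\,#2)}

\title{The specific relative entropy between martingale diffusions, without heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Backhoff-Veraguas and Unterberger computed the specific relative entropy between two regular martingale diffusions on the line, confirming a conjecture of Gantert for this class. Their proof rests on sharp two-sided bounds for the transition densities. We give a shorter proof in which the transition densities of these diffusions do not appear. By Jensen's inequality, the specific relative entropy is unchanged when the reference measure is multiplied by a density with finite moments of all real orders. The reference diffusion can therefore be replaced by a function of Brownian motion, for which the computation is explicit. The argument uses no second derivatives, so it proves the formula for Lipschitz coefficients.

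\section{Introduction}

We write $X$ for the coordinate process on $\mathcal C=C([0,1],\mathbb R)$ and $\mathcal F$ for the $\sigma$-algebra it generates. Observing a path on the grid of mesh $1/n$ corresponds to the smaller $\sigma$-algebra
$$\mathcal F^n\coloneqq\sigma(X_0,X_{1/n},\dots,X_1).$$

\begin{defi}
For probability measures $\QQ,\PP$ on $(\mathcal C,\mathcal F)$, put
$\Hn{\QQ}{\PP}\coloneqq\E_\QQ\big[\log\frac{d\QQ}{d\PP}\big\vert_{\mathcal F^n}\big]$
if $\QQ\ll\PP$ on $\mathcal F^n$, and $\Hn{\QQ}{\PP}\coloneqq+\infty$ otherwise. Set
$$h^u(\QQ\,|\,\PP)\coloneqq\limsup_{n\to\infty}\frac1n\Hn{\QQ}{\PP},\qquad
h^\ell(\QQ\,|\,\PP)\coloneqq\liminf_{n\to\infty}\frac1n\Hn{\QQ}{\PP}.$$
When the two agree, the specific relative entropy is said to exist, and the limit is written $h(\QQ\,|\,\PP)$.
\end{defi}

On path space this notion is due to Gantert \cite{Ga91}, and the notation $h^u,h^\ell$ comes from \cite{BaUn23}. It is useful for laws of continuous martingales, which are typically singular on $\mathcal F$ even when they are equivalent on every $\mathcal F^n$.

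Fix $x\in\mathbb R$ and a standard Brownian motion $B$ on a filtered space $(\Omega,\mathcal S,(\mathcal S_t)_{t\in[0,1]},\mathbb S)$, with expectation $\E$. The processes to be compared are
$$M_t=x+\int_0^t\sigma(M_s)\,dB_s,\qquad N_t=x+\int_0^t\eta(N_s)\,dB_s,\qquad t\in[0,1].$$
Both equations have unique strong solutions under the following hypothesis.

\begin{assu}\label{assu}
There are $\delta\in(0,1]$ and $L<\infty$ such that $\sigma,\eta\colon\mathbb R\to[\delta,1/\delta]$ are Lipschitz with constant $L$.
\end{assu}

The purpose of this note is to give a short proof of the next result. It contains \cite[Theorem 1]{BaUn23}, where $\sigma$ and $\eta$ must in addition have bounded continuous second derivatives.

\begin{thm}\label{main}
Suppose that Assumption \ref{assu} holds, and write $\QQ$ for the law of $M$ and $\PP$ for the law of $N$. Then $h(\QQ\,|\,\PP)$ exists, and
\begin{equation}\label{formula}
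h(\QQ\,|\,\PP)=\frac12\,\E\left[\int_0^1\left\{\frac{\sigma(M_s)^2}{\eta(M_s)^2}-1-\log\frac{\sigma(M_s)^2}{\eta(M_s)^2}\right\}ds\right].
\end{equation}
\end{thm}

For a Brownian reference, Gantert \cite{Ga91} conjectured such a formula and proved the inequality ``$\geq$'', which F\"ollmer \cite{Fo22,Fo22a} later extended. Backhoff-Veraguas and Unterberger \cite{BaUn23} obtained equality for the diffusions just described. Since then, Backhoff and Bellotto \cite{BaBe24} have carried Gantert's inequality to higher dimensions, with equality for Gaussian martingales and Black--Scholes models. Benamou, Chazareix, Hoffmann, Loeper and Vialard \cite[Proposition 2]{BCHLV24} give the formula for uniformly elliptic diffusions with time-dependent $C^2$ coefficients, relative to a reference of constant volatility. The conjecture is also the subject of the thesis \cite{Ki25}, whose full text we have not consulted.

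The closest work is \cite{BaUn23}. There the Markov property reduces $\Hn{\QQ}{\PP}$ to one-step entropies, and these are squeezed between sharp upper and lower heat kernel bounds. Pointwise bounds are a natural tool, because the log-likelihood of $\PP$ has to be averaged under $\QQ$, which is in general singular to $\PP$. The point of the present proof is that \emph{moment} bounds under $\PP$ are enough. Transferring a $p$-th moment bound from $\PP$ to $\QQ$ costs only the fraction $1/p$ of the entropy being computed, and $p$ may be sent to infinity after $n$.

We keep from \cite{BaUn23} the change of variable $\int du/\sigma(u)$ (the classical Lamperti transform), its combination with Girsanov's theorem, and the two elementary limits at the end. We no longer need the heat kernel bounds, the pathwise rewriting of the Girsanov density that produces them, or the tensorization and telescoping through which they are applied. That rewriting is the step of \cite{BaUn23} which requires second derivatives.

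Keeping track of the constants also gives a rate of convergence.

\begin{cor}\label{rate}
In the setting of Theorem \ref{main} there is $C=C(\delta,L)$ such that, for all $n\geq1$,
$$\left|\frac1n\Hn{\QQ}{\PP}-h(\QQ\,|\,\PP)\right|\leq\frac{C}{\sqrt n}.$$
\end{cor}

\section{Proof of Theorem \ref{main}}

Call two probability measures $\PP,\tP$ on $(\mathcal C,\mathcal F)$ \emph{comparable} if they are equivalent and, for every $p\in(1,\infty)$,
$$\frac{d\tP}{d\PP}\in L^p(\PP)\qquad\text{and}\qquad\frac{d\PP}{d\tP}\in L^p(\tP).$$

\begin{lem}\label{invariance}
Let $\QQ,\PP,\tP$ be any probability measures on $(\mathcal C,\mathcal F)$, with $\PP$ and $\tP$ comparable. Then $h^u(\QQ\,|\,\PP)=h^u(\QQ\,|\,\tP)$ and $h^\ell(\QQ\,|\,\PP)=h^\ell(\QQ\,|\,\tP)$.
\end{lem}

Inequality \eqref{triangle} below, from which the lemma follows, is known. It is \cite[Lemma 2.1]{ReWa23}, where it serves to bound the entropy between marginals of diffusions, and it is a form of the weak triangle inequality for R\'enyi divergences \cite{Mi17}. The lemma itself parallels the fact that the specific relative entropy with respect to a Gibbs measure ignores boundary conditions \cite[Chapter 15]{Ge11}.

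\begin{proof}[Proof of Lemma \ref{invariance}]
Let $D=d\tP/d\PP$ and $p>1$. We claim that, for every $n$,
\begin{equation}\label{triangle}
(p-1)\,\Hn{\QQ}{\PP}\leq p\,\Hn{\QQ}{\tP}+\log\E_\PP[D^p].
\end{equation}
We may assume that $\Hn{\QQ}{\tP}<\infty$. Let $f$ and $g=\E_\PP[D\,|\,\mathcal F^n]$ be the densities of $\QQ$ and $\tP$ with respect to $\PP$ on $\mathcal F^n$. Take $\QQ$-expectations in the identity
$$(p-1)\log f=p\log\frac fg+\log\frac{g^p}{f}.$$
This gives \eqref{triangle}, since two applications of Jensen's inequality yield
$$\E_\QQ\left[\log\frac{g^p}{f}\right]\leq\log\E_\QQ\left[\frac{g^p}{f}\right]\leq\log\E_\PP[g^p]\leq\log\E_\PP[D^p].$$
Now divide \eqref{triangle} by $pn$, and let first $n\to\infty$ and then $p\to\infty$. We obtain $h^u(\QQ\,|\,\PP)\leq h^u(\QQ\,|\,\tP)$, and the same for $h^\ell$. The reverse inequalities hold by symmetry.
\end{proof}

Next we choose convenient reference measures. For $\theta\in\{\sigma,\eta\}$ let
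$$F_\theta(y)\coloneqq\int_x^y\frac{du}{\theta(u)},\qquad \WW_\theta\coloneqq\text{law of }\big(F_\theta^{-1}(B_t)\big)_{t\in[0,1]}.$$
The map $F_\theta$ is a $C^1$-diffeomorphism of $\mathbb R$ with Lipschitz derivative, so It\^o's formula applies to it.\footnote{Under the hypotheses of \cite{BaUn23}, $F_\theta$ is $C^2$ and this is the ordinary It\^o formula. In general we use the following standard extension. If $F$ is $C^1$ with Lipschitz derivative and $Y$ is a continuous semimartingale, then $dF(Y)=F'(Y)\,dY+\frac12F''(Y)\,d\langle Y\rangle$ for any Borel version of $F''$. This is the It\^o--Tanaka formula combined with the occupation times formula \cite[Chapter VI, \S1]{ReYo99}. We fix Borel versions of $\sigma'$ and $\eta'$ bounded by $L$.}

\begin{lem}\label{girsanov}
In the setting of Theorem \ref{main}, $\PP$ is comparable to $\WW_\eta$, and $\QQ$ is comparable to $\WW_\sigma$.
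\end{lem}

\begin{proof}[Proof of Lemma \ref{girsanov}]
The two assertions differ only in notation, so we prove the first. By It\^o's formula, $F_\eta(N_t)=B_t-\int_0^tu_s\,ds$, where $u=\eta'(N)/2$ is bounded by $L/2$. Put
$$Z\coloneqq\exp\left(\int_0^1u_s\,dB_s-\frac12\int_0^1u_s^2\,ds\right).$$
By Girsanov's theorem, $F_\eta(N)$ is a Brownian motion under $Z\,d\mathbb S$, so $N$ has law $\WW_\eta$ under this measure. Since $B=\int dN/\eta(N)$, we have $Z=D(N)$ a.s.\ for a measurable $D>0$, and thus $D=d\WW_\eta/d\PP$. For $\lambda\in\mathbb R$, the variable $Z^\lambda$ is the product of $\exp\big(\frac{\lambda(\lambda-1)}2\int_0^1u_s^2\,ds\big)$ and the stochastic exponential of $\lambda\int u\,dB$ at time one, which has mean one. Hence, for $p>1$,
\begin{equation}\label{moments}
\E_\PP[D^p]=\E[Z^p]\leq e^{p(p-1)L^2/8},\qquad
\E_{\WW_\eta}[D^{-p}]=\E[Z^{1-p}]\leq e^{p(p-1)L^2/8},
\end{equation}
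which proves comparability.
\end{proof}

What is left is a Gaussian computation.

\begin{proof}[Proof of Theorem \ref{main}]
By the two lemmas, $h(\QQ\,|\,\WW_\sigma)=h(\QQ\,|\,\QQ)=0$, and it suffices to show that $\frac1n\Hn{\QQ}{\WW_\eta}$ converges to the right-hand side of \eqref{formula}.

Write $\Delta_kY=Y_{k/n}-Y_{(k-1)/n}$. Under $\WW_\theta$ we have $X_0=x$, and $F_\theta(X)$ is a Brownian motion. By a change of variables, the Lebesgue density of $(X_{1/n},\dots,X_1)$ under $\WW_\theta$, evaluated along the path, is
$$\prod_{k=1}^n\frac{\sqrt{n/2\pi}}{\theta(X_{k/n})}\exp\left(-\frac n2\big(\Delta_kF_\theta(X)\big)^2\right).$$
On $\mathcal F^n$ we have $\frac{d\QQ}{d\WW_\eta}=\frac{d\QQ}{d\WW_\sigma}\frac{d\WW_\sigma}{d\WW_\eta}$, and therefore
\begin{equation}\label{split}
\frac1n\Hn{\QQ}{\WW_\eta}=\frac1n\Hn{\QQ}{\WW_\sigma}+c_n(\eta)-c_n(\sigma),
\end{equation}
where $c_n(\theta)$ is the finite quantity
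$$c_n(\theta)\coloneqq\frac1n\sum_{k=1}^n\E\big[\log\theta(M_{k/n})\big]+\frac12\sum_{k=1}^n\E\Big[\big(\Delta_kF_\theta(M)\big)^2\Big].$$

The first term of $c_n(\theta)$ is a Riemann sum of the continuous function $s\mapsto\E[\log\theta(M_s)]$. For the second, It\^o's formula gives $dF_\theta(M)=\frac\sigma\theta(M)\,dB-\frac{\theta'\sigma^2}{2\theta^2}(M)\,dt$, with drift bounded by $K\coloneqq L/(2\delta^4)$. The drift contributes at most $K/n$ to each increment. So It\^o's isometry and the triangle inequality in $L^2(\Omega;\mathbb R^n)$ give
\begin{equation}\label{qv}
\left|\bigg(\sum_{k=1}^n\E\Big[\big(\Delta_kF_\theta(M)\big)^2\Big]\bigg)^{1/2}-\bigg(\E\int_0^1\frac{\sigma(M_s)^2}{\theta(M_s)^2}\,ds\bigg)^{1/2}\right|\leq\frac K{\sqrt n}.
\end{equation}
Consequently
$$\lim_{n\to\infty}c_n(\theta)=\E\left[\int_0^1\left\{\log\theta(M_s)+\frac{\sigma(M_s)^2}{2\,\theta(M_s)^2}\right\}ds\right].$$
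Inserting this in \eqref{split}, together with $h(\QQ\,|\,\WW_\sigma)=0$, we obtain \eqref{formula}.
\end{proof}

\begin{rem}
The Markov property of $M$ and $N$ was never used. Theorem \ref{main} thus remains true for weak solutions of the equations with added drifts $a(t,M)\,dt$ and $b(t,N)\,dt$, where $a,b$ are bounded predictable functionals of the path. In Lemma \ref{girsanov} one takes $u_t=\eta'(N_t)/2-b(t,N)/\eta(N_t)$, which is still bounded, and similarly for $M$. In \eqref{qv} one increases $K$ by $\|a\|_\infty/\delta$.
\end{rem}

\section{Proof of Corollary \ref{rate}}

The idea is to let the exponent $p$ in \eqref{triangle} grow with $n$.

\begin{proof}[Proof of Corollary \ref{rate}]
All implied constants depend only on $\delta$ and $L$. Put $\alpha_n=\frac1n\Hn{\QQ}{\PP}$ and $\beta_n=\frac1n\Hn{\QQ}{\WW_\eta}$.

We first estimate the terms of \eqref{split}. Applying \eqref{triangle} and \eqref{moments} with $p=2$ to the pair $\WW_\sigma,\QQ$ gives $\Hn{\QQ}{\WW_\sigma}\leq L^2/4$. The function $\log\theta$ is Lipschitz with constant $L/\delta$, and $\E|M_t-M_s|\leq|t-s|^{1/2}/\delta$, so the first term of $c_n(\theta)$ is within $O(n^{-1/2})$ of its limit. By \eqref{qv} and the bound $\sigma/\theta\leq\delta^{-2}$, so is the second. Hence $\beta_n=h(\QQ\,|\,\PP)+O(n^{-1/2})$, and in particular $\beta_n=O(1)$.

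Next, apply \eqref{triangle} and \eqref{moments} to the pair $\PP,\WW_\eta$ in both orders. For every $p>1$ this gives
$$-\frac{\beta_n}{p}-\frac{(p-1)L^2}{8n}\;\leq\;\alpha_n-\beta_n\;\leq\;\frac{\beta_n}{p-1}+\frac{pL^2}{8n}.$$
The choice $p=1+\sqrt n$ yields $\alpha_n-\beta_n=O(n^{-1/2})$, and the corollary follows.
\end{proof}

\end{document}
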